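\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
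\newcommand{\cH}{\mathcal{H}}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{{:}#1{:}}
\newcommand{\dett}{{\det}_2}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Exact asymptotics for the grand canonical $\Phi^3$ measure]
{Exact asymptotics at the phase transition of the grand canonical $\Phi^3$ measure}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Barashkov, Seong, and Sosoe showed that the grand canonical $\Phi^3$ measure on the two-dimensional torus is normalizable exactly when the chemical potential $A$ exceeds an explicit value $A_0$. We compute the partition function at fixed large Wick-ordered mass up to a factor $1+o(1)$. This gives a necessary and sufficient condition for normalizability with any taming function that is bounded from below. It also gives the exact blow-up of the partition function as $A\downarrow A_0$, where we show that the field is a single soliton with Gaussian fluctuations. At $A=A_0$, we prove that the logarithm of the partition function with frequency cutoff $N$ is asymptotic to $\pi r_*^2N^2/\log N$, where $r_*$ is the exponential decay rate of the Fourier transform of the ground state.
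\end{abstract}

\maketitle
\tableofcontents

\setlength{\parindent}{0mm}
\setlength{\parskip}{6pt}

\section{Introduction}

\subsection{Main results}

Equip $\T^2=(\R/2\pi\Z)^2$ with the (unnormalized) Lebesgue measure, and let $\mu$ be the Gaussian free field with covariance $(1-\Delta)^{-1}$. Fix $\s\in\R\setminus\{0\}$ and set
\[
M(\phi)=\int_{\T^2}\wick{\phi^2}\,dx,\qquad V(\phi)=\frac\s3\int_{\T^2}\wick{\phi^3}\,dx,\qquad d\nu=e^{-V}d\mu .
\]
The cubic Hamiltonian is unbounded from below, and $\nu$ is an infinite measure. As in the work of Lebowitz--Rose--Speer \cite{LRS}, one obtains a probability measure by penalizing large values of the mass $M$. Jaffe used the cutoff $\ind_{\{M\le K\}}$; see \cite{Bou,BS,OSeoT}. Bourgain \cite{Bou} and Carlen--Fr\"ohlich--Lebowitz \cite{CFL} proposed the grand canonical measure
\[
d\rho_A=Z_A^{-1}e^{-V-AM^2}d\mu,\qquad Z_A=\E_\mu\big[e^{-V-AM^2}\big].
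\]
Let $U\in H^1(\R^2)$ be the positive radial solution of $-\Delta U+U=U^2$, and put
\[
\nn=\|U\|_{L^2(\R^2)}^2,\qquad A_0=\frac{\s^2}{4\nn}.
\]
Barashkov, Seong, and Sosoe \cite[Theorem 1.1]{BSS} proved that $Z_A<\infty$ for $A>A_0$ and $Z_A=\infty$ for $A\le A_0$. (Their ground state is $Q^*=U(\sqrt2\,\cdot)$.)

That theorem locates the transition among the tamings $AM^2$. It does not say how much must be added to $A_0M^2$ to restore normalizability, how $Z_A$ and $\rho_A$ behave as $A\downarrow A_0$, or how fast the partition function diverges at $A_0$. We answer these three questions.

We need some constants. The operator $B=\sqrt{2U}(1-\Delta)^{-1}\sqrt{2U}$ on $L^2(\R^2)$ is Hilbert--Schmidt, and $1$ is an eigenvalue of multiplicity two (Lemma \ref{LEM:U}). In terms of the Carleman--Fredholm determinant, let
\[
\DD=\Big|\lim_{z\to1}(1-z)^{-2}\dett(1-zB)\Big|\in(0,\infty).
\]
The torus enters through
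\[
\vartheta(t)=\frac\pi t\sum_{k\in\Z^2\setminus\{0\}}e^{-\pi^2|k|^2/t},\qquad
\kappa=\int_0^\infty e^{-t}\vartheta(t)\,dt,\qquad
\kappa'=\int_0^\infty e^{-t}\vartheta(t)\,\frac{dt}t .
\]
Finally, set
\begin{gather*}
\ell(K)=\pi\log(4A_0K)+\kappa,\qquad \ld(K)=4A_0\big(K+\ell(K)\big),\qquad \beta=3-\frac{\nn}{4\pi},\\
C_*=\frac{\sqrt\pi\,\|\partial_1U\|_{H^1(\R^2)}^2}{|\s|\sqrt{\nn\DD}}\,(4A_0)^\beta\exp\Big(\frac{\pi-\kappa-\kappa'}2-\frac{\nn\kappa}{4\pi^2}\Big).
\end{gather*}

\begin{theorem}\label{THM:1}
For every $\s\in\R\setminus\{0\}$, the following hold.
\begin{itemize}
\item[(i)] \textup{(Microcanonical partition function)} The image of $\nu$ under $M$ is finite on each half-line $(-\infty,K]$. It has a density $p$ such that $p(K)=(1+o(1))p_*(K)$ as $K\to\infty$, where
\begin{equation}\label{pstar}
p_*(K)=C_*K^\beta\exp\Big(A_0\big(K+\ell(K)\big)^2-\big(2\pi A_0+\tfrac12\big)K\Big).
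\end{equation}
\item[(ii)] \textup{(Normalizability)} Let $F:\R\to(-\infty,\infty]$ be any Borel function that is bounded from below. Then
\[
\E_\mu\big[e^{-V-F(M)}\big]<\infty\quad\Longleftrightarrow\quad\int_1^\infty p_*(K)e^{-F(K)}dK<\infty .
\]
\end{itemize}
\end{theorem}

Since $\log p_*(K)=A_0K^2+2\pi A_0K\log K+O(K)$, the choice $F(K)=AK^2$ gives all three cases of \cite[Theorem 1.1]{BSS}. Our proof does not use that theorem.

We next describe the approach to the critical point. Let $\cL=1-\Delta-2U$, and let $H^\perp$ be the space of functions in $H^1(\R^2)$ that are $L^2$-orthogonal to $U$, $\partial_1U$, and $\partial_2U$. The form of $\cL$ is coercive on $H^\perp$. We denote its inverse by $\Sigma$, so that $\Sigma\varphi\in H^\perp$ and $\jb{\cL\Sigma\varphi,h}=\jb{\varphi,h}$ for all $h\in H^\perp$.

\begin{theorem}[Subcritical case]\label{THM:2}
Let $A=A_0+\eps$, and let $K_\eps$ be the largest solution of $\eps K=A_0\ell(K)-\frac14$. As $\eps\downarrow0$, the following hold.
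\begin{itemize}
\item[(i)] We have
\[
Z_A=(1+o(1))\,C_*\sqrt{\frac\pi\eps}\,K_\eps^\beta\exp\Big(\eps K_\eps^2-2\pi A_0K_\eps+A_0\ell(K_\eps)^2\Big).
\]
In particular,
\[
\log Z_A=(1+o(1))\,\pi^2A_0^2\,\frac{\log^2(A-A_0)}{A-A_0}.
\]
\item[(ii)] There is a Borel map $\phi\mapsto X\in\T^2$, not depending on $A$, with the following property. When $M$ is large, define a distribution $\eta_\phi$ on $\R^2$ by
\[
\phi\big(X+\ld(M)^{-1/2}y\big)=-\frac{\ld(M)}\s\,U(y)+\eta_\phi(y).
\]
Under $\rho_A$, the triple $\big(\sqrt{2\eps}\,(M-K_\eps),X,\eta_\phi\big)$ converges in law to a triple with independent entries: a standard normal variable, a uniform point of $\T^2$, and the centered Gaussian field with covariance $\Sigma$. Here $\eta_\phi$ is tested against finitely many functions in $C_c^\infty(\R^2)$.
\end{itemize}
\end{theorem}

Let $M_N$ and $V_N$ be the mass and the interaction of the projection of $\phi$ onto the frequencies $|n|\le N$, and let $Z_{A,N}=\E_\mu[e^{-V_N-AM_N^2}]$. The argument in \cite{BSS} gives $\log Z_{A_0,N}\gtrsim N^{\alpha}$ for $\alpha<\frac25$. The true rate involves
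\begin{equation}\label{rstar}
r_*=-\lim_{|\xi|\to\infty}\frac{\log\widehat U(\xi)}{|\xi|}.
\end{equation}
We show in Lemma \ref{LEM:Fourier} that this limit exists and that $0<r_*<\infty$.

\begin{theorem}[Critical case]\label{THM:3}
As $N\to\infty$,
\[
\log Z_{A_0,N}=\big(\pi r_*^2+o(1)\big)\frac{N^2}{\log N}.
\]
More generally, if $\theta\in\R$ and $A_N=A_0+\theta N^{-2}\log^3N$, then
\begin{equation}\label{window}
\lim_{N\to\infty}\frac{\log N}{N^2}\log Z_{A_N,N}=\max_{0\le t\le r_*^2}\Big(\pi t-\frac{\theta t^2}{16A_0^2}\Big).
\end{equation}
\end{theorem}

The term $2\pi A_0K\log K$ in $\log p_*(K)$ drives all three results. In \cite{BSS}, divergence at $A_0$ is obtained by optimizing the position of a soliton of mass $K$, which gains $K\sqrt{\log K}$. The dominant effect is a different one. The Lagrange multiplier $\ld\approx4A_0K$ of the soliton changes the covariance of the field to $(\ld-\Delta)^{-1}$ on the whole torus. After Wick ordering, this contributes $\frac\pi2\ld\log\ld$ to the logarithm of the partition function.

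The proof of Theorem \ref{THM:1} has four steps.
\begin{itemize}
\item[(i)] (\textbf{Change of covariance}) We pass to the covariance $(\ld-\Delta)^{-1}$ and rescale. This produces a model with coupling $g\asymp\ld^{-1}$ on a torus of side $L\asymp\ld^{1/2}$ (Lemma \ref{LEM:scale}).
\item[(ii)] (\textbf{Isoperimetry}) We split the field into a rough part of size $O(L)$ and an $H^1$ part with sharp Gaussian tails (Lemma \ref{LEM:Borell}). Since $gL\to0$, the rough part is a perturbation even though the volume diverges.
\item[(iii)] (\textbf{Away from the solitons}) An energy gap that is uniform in $L$ shows that these configurations are negligible, even at a fixed value of the mass (Proposition \ref{PROP:far}).
\item[(iv)] (\textbf{Near the solitons}) We use the center and the mass as coordinates and evaluate the remaining integral (Proposition \ref{PROP:near}).
\end{itemize}

\subsection{Remarks on the main results}

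\begin{remark}
Suppose that $F$ is bounded from below and $F(K)=A_0K^2+b_1K\log K+b_2K$ for large $K$. By Theorem \ref{THM:1}, the measure $e^{-V-F(M)}d\mu$ is finite if and only if either $b_1>2\pi A_0$, or
\[
b_1=2\pi A_0\quad\text{and}\quad b_2>2A_0\big(\pi\log(4A_0)+\kappa-\pi\big)-\tfrac12 .
\]
Theorem \ref{THM:1} also gives Jaffe's partition function: $\nu(M\le K)=(1+o(1))p_*(K)/(2A_0K)$.
\end{remark}

\begin{remark}
The mass-critical focusing measure in one dimension is normalizable at its threshold \cite{OST}. Zhang, Zhao, and Zong \cite{ZZZ} recently obtained logarithmic tail asymptotics and soliton condensation for that measure, and showed that its partition function is smooth, but not analytic, up to the threshold. Theorem \ref{THM:2} shows a much stronger singularity. Divergence rates in the frequency cutoff were found in \cite{GLLOW} for focusing measures beyond their thresholds, where the classical energy dominates. In Theorem \ref{THM:3} the classical energy vanishes at leading order. For the $\Phi^3$ measure in large volume with $A$ large, see \cite{SS1}.
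\end{remark}

\begin{remark}
Several of our tools have a long history. Laplace's method near a manifold of minimizers was developed by Ellis and Rosen \cite{ER}, and the prefactor in \eqref{pstar} has the form familiar from \cite{CC}. Tubes around a soliton manifold were used for focusing measures in \cite{OST}, and in \cite{SS2}, which proves a central limit theorem in one dimension. Related ways of using the mass as a coordinate appear in \cite{ZZZ}. Precise Laplace asymptotics for renormalized models in fixed volume are proved in \cite{FK,GST}. Our use of Gaussian isoperimetry follows the idea of the generalized Fernique theorem \cite{FO}.
\end{remark}

\section{Notations and function spaces}

\subsection{Notations}
The symmetry $\phi\mapsto-\phi$ allows us to assume from now on that $\s<0$. We write $a\les b$ if $a\le Cb$, and $a\asymp b$ if $a\les b\les a$. Constants $c,C>0$ may depend on $\s$, but never on the size of the torus or on the frequency cutoff.

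For $L\ge2\pi$, we identify $\T_L^2=(\R/L\Z)^2$ with $\Box_L=[-L/2,L/2)^2$. We write $\jb{\cdot,\cdot}$ for the $L^2$ pairing, $\tau_xf=f(\cdot-x)$, and $\bP_R$ for the projection onto the frequencies $\xi\in\frac{2\pi}L\Z^2$ with $|\xi|\le R$. The operator $(1-\Delta)^{-1}$ and its kernel are denoted by $G$ on $\R^2$ and by $G_L$ on $\T_L^2$. The kernel $G_L$ is the periodization of $G$, so it is bounded in $L^q(\T_L^2)$ uniformly in $L$ for each $q<\infty$. On $\R^2$ we set $\widehat f(\xi)=\int f(x)e^{-i\xi\cdot x}dx$.

\subsection{Function spaces}
Let $\|f\|_{H^s}=\|(1-\Delta)^{s/2}f\|_{L^2}$. \emph{A norm without a subscript is the $H^1$ norm.} Uniformly in $L\ge2\pi$,
\begin{equation}\label{Sob}
\|h\|_{L^2}^2\le\|h\|_{H^{-1}}\|h\|,\qquad
\|h\|_{L^3}^3\les\|h\|_{L^2}^2\|h\|,\qquad
\|h^2\|_{H^{1/2}}\les\|h\|_{L^2}^{1/2}\|h\|^{3/2}.
\end{equation}
The second bound is the Gagliardo--Nirenberg inequality. For the third, $H^{1/2}\subset L^4$ and duality give $\|h^2\|_{H^{1/2}}\les\|h^2\|_{W^{1,4/3}}\les\|h\|_{L^4}\|h\|$. By polarization, $\|hk\|_{H^{1/2}}\les\|h\|\|k\|$. Hence multiplication is continuous from $H^{-1/2}\times H^1$ to $H^{-1}$.

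\section{The ground state on large tori}

\subsection{Structure of minimizers}

On $\R^2$ or $\T_L^2$, let $\cS(u)=\frac12\|u\|^2-\frac13\int u^3$. Testing the equation for $U$ against $1$, $U$, and $x\cdot\nabla U$ gives
\begin{equation}\label{Poh}
\int U=\nn,\qquad\int|\nabla U|^2=\frac\nn2,\qquad\int U^3=\frac{3\nn}2,\qquad\cS(U)=\frac\nn4 .
\end{equation}
We use the following classical facts.

\begin{lemma}\label{LEM:U}
\textup{(i)} The ground state $U$ is unique and real analytic. It decays exponentially, together with all its derivatives.

\textup{(ii)} If $u_j\in H^1(\R^2)$ are real-valued, $\|u_j\|_{L^2}^2\to\nn$, and $\limsup\cS(u_j)\le\nn/4$, then $\|u_j-\tau_{y_j}U\|\to0$ for some $y_j\in\R^2$.

\textup{(iii)} The kernel of $\cL$ is spanned by $\partial_1U$ and $\partial_2U$, and $\jb{\cL h,h}\ge c\|h\|^2$ for $h\in H^\perp$.
\end{lemma}

See \cite{Kwong} for uniqueness, \cite{CL} for (ii), and \cite{W85,W86,Kwong} for (iii). Part (ii) is usually stated with $|u|^3$ in place of $u^3$ and with limit $\pm U$. Our version follows because $u^3\le|u|^3$ and $\cS(-U)>\nn/4$.

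Let $U_L=\sum_{k\in\Z^2}U(\cdot+Lk)$. Then $0<U_L\les e^{-c|x|}$ on $\Box_L$. The identity $\|U\|_{L^2}^2=\nn$ and those in \eqref{Poh} hold for $U_L$ on $\T_L^2$ up to $O(e^{-cL})$, and
\begin{equation}\label{EL}
\|(1-\Delta)U_L-U_L^2\|\les e^{-cL}.
\end{equation}

\begin{lemma}\label{LEM:gap}
For every $\delta>0$ there is $\gamma\in(0,1)$ with the following property. If $L\ge1/\gamma$ and $u\in H^1(\T_L^2)$ satisfies
\[
\big|\|u\|_{L^2}^2-\nn\big|\le\gamma(1+\|u\|),\qquad\inf_x\|u-\tau_xU_L\|_{L^2}\ge\delta,
\]
then $\cS(u)\ge\frac\nn4+\gamma(1+\|u\|^2)$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $u_j$ with $\gamma_j\to0$ and $L_j\to\infty$. By \eqref{Sob},
\[
\tfrac12\|u_j\|^2\le\tfrac\nn4+\gamma_j(1+\|u_j\|^2)+C(\nn+\gamma_j+\gamma_j\|u_j\|)\|u_j\|,
\]
so $\|u_j\|$ is bounded. By averaging over translations, we may assume that the integral of $|\nabla u_j|^2+u_j^2+|u_j|^3$ over the unit neighborhood of $\partial\Box_{L_j}$ is $O(1/L_j)$. Cutting off $u_j$ in this neighborhood gives functions $\tilde u_j\in H^1(\R^2)$, supported in $\Box_{L_j}$, to which Lemma \ref{LEM:U}(ii) applies. Thus $\tilde u_j-\tau_{y_j}U\to0$ in $L^2(\R^2)$.

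Since $U>0$, the distance from $y_j$ to $\R^2\setminus\Box_{L_j}$ tends to infinity. Therefore $\tau_{y_j}(U_{L_j}-U)\to0$ in $L^2(\Box_{L_j})$. It follows that $\|u_j-\tau_{y_j}U_{L_j}\|_{L^2}\to0$, a contradiction.
\end{proof}

For $u\in H^{-1}(\T_L^2)$, consider the smooth function $\Phi_u(x)=\jb{u,\tau_xU_L}$.

\begin{lemma}\label{LEM:mod}
There are $r_0,\delta_0>0$ such that the following hold for large $L$ whenever $d=\|u-\tau_yU_L\|_{H^{-1}}\le\delta_0$.

\textup{(i)} We have $\nabla^2\Phi_u\le-\frac\nn8\mathrm{Id}$ on the open disc $B(y,r_0)$. This disc contains every $x$ with $\|u-\tau_xU_L\|_{H^{-1}}\le\delta_0$.

\textup{(ii)} The function $\Phi_u$ has exactly one critical point $x$ in the disc, and $|x-y|\les d$.
\end{lemma}

\begin{proof}
Take $y=0$. At the origin, $\Phi_{U_L}$ has gradient zero and Hessian $-\frac\nn4\mathrm{Id}+O(e^{-cL})$. Its third derivatives are bounded, and $\|\Phi_u-\Phi_{U_L}\|_{C^2}\les d$. This gives the concavity and (ii), if $r_0$ and then $\delta_0$ are small. For $x\in\Box_L$ with $|x|\ge r_0$,
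\[
\|\tau_xU_L-U_L\|_{H^{-1}(\T_L^2)}^2=\|\tau_xU-U\|_{H^{-1}(\R^2)}^2+O(e^{-cL})\ge c(r_0)>0 .
\]
This gives the rest of (i) after decreasing $\delta_0$.
\end{proof}

\subsection{The linearized operator}

Set $u_0=U_L$, $u_1=\partial_1U_L$, $u_2=\partial_2U_L$, and $v_i=\jb{u_i,G_Lu_i}$. By parity in $x_1$ and $x_2$, the functions $e_i=v_i^{-1/2}G_Lu_i$ are orthonormal in $H^1$. Their orthogonal complement is
\[
H_L^\perp=\{h\in H^1(\T_L^2):\jb{h,u_i}=0,\ i=0,1,2\}.
\]
If $\iota:H_L^\perp\to L^2$ is the inclusion, then $G_L^\perp:=\iota\iota^*=G_L-\sum_ie_i\otimes e_i$. Put
\[
B_L=\sqrt{2U_L}\,G_L\sqrt{2U_L},\qquad B_L^\perp=\sqrt{2U_L}\,G_L^\perp\sqrt{2U_L},
\]
and define
\begin{align*}
D_L&=\dett(1-B_L^\perp)^{-1/2}e^{-\frac12\tr(B_L-B_L^\perp)},\\
\Sigma_L&=\iota(1-2\iota^*U_L\iota)^{-1}\iota^*=G_L^\perp+G_L^\perp\sqrt{2U_L}\,(1-B_L^\perp)^{-1}\sqrt{2U_L}\,G_L^\perp .
\end{align*}
The same objects on $\R^2$ are written without the subscript $L$. This agrees with the earlier definitions of $B$, $H^\perp$, and $\Sigma$.

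\begin{lemma}\label{LEM:lin}
There is $\omega\in(0,1)$ such that, for large $L$,
\begin{equation}\label{coer}
2\int U_Lh^2\le(1-\omega)\|h\|^2,\qquad h\in H_L^\perp .
\end{equation}
As $L\to\infty$, the numbers $v_i$ have positive limits, $\jb{\varphi,\Sigma_L\varphi}\to\jb{\varphi,\Sigma\varphi}$ for $\varphi\in C_c^\infty(\R^2)$, and
\begin{equation}\label{zdef}
\frac{(\nn/4)^2D_L}{(2\pi)^{3/2}\sqrt{v_0v_1v_2}}\longrightarrow\mathfrak z:=\frac{\|\partial_1U\|^2}{2\pi\sqrt{\pi\nn\DD}} .
\end{equation}
\end{lemma}

\begin{proof}
View $L^2(\Box_L)$ as a subspace of $L^2(\R^2)$. The part of the kernel of $B_L$ with $\max(|x|,|y|)>r$ has $L^2$ norm $O(e^{-cr})$, uniformly in $L$. On bounded sets, the kernel converges in $L^2$ to that of $B$. Hence $B_L\to B$ in Hilbert--Schmidt norm. In the same way, the $v_i$ converge, and the functions $\sqrt{2U_L}\,e_i$ and $\sqrt{2U_L}\,G_L\varphi$ converge in $L^2$. So $B_L^\perp\to B^\perp$ in Hilbert--Schmidt norm, and $\tr(B_L-B_L^\perp)\to\tr(B-B^\perp)$.

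The operator norm of $B_L^\perp$ is the supremum of $2\int U_Lh^2$ over the unit ball of $H_L^\perp$. On $\R^2$ this supremum is less than $1$, by Lemma \ref{LEM:U}(iii). This proves \eqref{coer}, the convergence of $\Sigma_L$, and $D_L\to D$.

It remains to compute $D$, so we work on $\R^2$. Let $\cL_z=1-\Delta-2zU$, with $z\ne1$ close to $1$. We have $B-B^\perp=\sum_iw_i\otimes w_i$ with $w_i=\sqrt{2U}e_i$. The resolvent identity and parity give
\[
\delta_{ij}+z\jb{w_i,(1-zB)^{-1}w_j}=\delta_{ij}\,v_i^{-1}\jb{u_i,\cL_z^{-1}u_i}.
\]
Apply the product formula $\dett((1+S)(1+T))=\dett(1+S)\dett(1+T)e^{-\tr ST}$ from \cite[Chapter 9]{Simon}, with $S=-zB$ and $T=z(1-zB)^{-1}(B-B^\perp)$. We obtain
\begin{equation}\label{detid}
\dett(1-zB^\perp)\,e^{z\tr(B-B^\perp)}=\dett(1-zB)\prod_{i=0}^2\frac{\jb{u_i,\cL_z^{-1}u_i}}{v_i}.
\end{equation}
The operator $\cL$ is invertible on radial functions, and $\cL(U+\frac12x\cdot\nabla U)=-U$. Thus $\jb{U,\cL_z^{-1}U}\to-\nn/2$ as $z\to1$. Next, $\cL_z^{-1}=(1-2zGU)^{-1}G$, where the operator $h\mapsto 2G(Uh)$ is compact and self-adjoint on $H^1$. Its eigenspace for the eigenvalue $1$ is $\ker\cL$. Therefore, for $i=1,2$,
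\[
(1-z)\jb{u_i,\cL_z^{-1}u_i}\to\frac{\|\partial_1U\|_{L^2}^4}{\|\partial_1U\|^2}=\frac{(\nn/4)^2}{\|\partial_1U\|^2}.
\]
Letting $z\to1$ in \eqref{detid} gives $v_0v_1v_2D^{-2}=\frac\nn2\,\DD\,(\nn/4)^4\|\partial_1U\|^{-4}$, which is \eqref{zdef}.
\end{proof}

\section{Gaussian estimates for the Gibbs measure}

\subsection{Isoperimetric decomposition}

Let $\psi$ have law $\mu_L$, the centered Gaussian measure with covariance $G_L$. For $R<\infty$, the Wick powers of $\psi_R=\bP_R\psi$ are
\[
\wick{\psi_R^2}=\psi_R^2-\E[\psi_R(0)^2],\qquad\wick{\psi_R^3}=\psi_R^3-3\E[\psi_R(0)^2]\psi_R .
\]
For $R=\infty$ they are defined as limits. We always use these Wick constants, also when the polynomials are evaluated at other fields. We write $W_k$ for the integral of the $k$th Wick power over $\T_L^2$, with $W_1(\psi)=\int\psi$. The value of $R$ will be clear from the context.

The Wick powers are martingales in $R$, and Wick's theorem gives, uniformly in $R$,
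\begin{equation}\label{mom}
\begin{gathered}
\E W_k^2\le k!\,L^2\!\int G_L^k\les L^2,\qquad
\E\|\wick{\psi_R^2}\|_{H^{-1}}^2\le2L^2\!\int G_L^3\les L^2,\qquad
\E\|\psi_R\|_{H^{-1/2}}^2\les L^2,\\
\E\jb{\wick{\psi_R^2},U_L}^2+\E\|U_L\psi_R\|_{H^{-1}}^2\le3\iint U_L(x)G_L(x-y)^2U_L(y)\,dx\,dy\les1 .
\end{gathered}
\end{equation}
Let $\Omega_L$ be the set of $\psi\in H^{-1/2}$ for which, as $R\to\infty$, the numbers $W_3(\psi_R)$ converge and $\wick{\psi_R^2}$ converges in $H^{-1}$. It is a Borel set of full measure. By \eqref{Sob}, it is invariant under translations and under shifts by $H^1$. For $Y\in\Omega_L$ and $h\in H^1$,
\begin{equation}\label{binom}
\begin{aligned}
\wick{(Y+h)^2}&=\wick{Y^2}+2Yh+h^2,\\
W_3(Y+h)&=W_3(Y)+3\jb{\wick{Y^2},h}+3\jb{Y,h^2}+\textstyle\int h^3 .
\end{aligned}
\end{equation}
The same identities hold at finite $R$ for $Y,h\in\bP_RL^2$. With a large absolute constant $C_0$, we call $Y$ \emph{good} if
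\begin{gather*}
\sum_{k=1}^3|W_k(Y)|+\|Y\|_{H^{-1/2}}+\|\wick{Y^2}\|_{H^{-1}}\le C_0L,\\
|\jb{\wick{Y^2},U_L}|+\|U_LY\|_{H^{-1}}\le C_0,\qquad\sup_x|\jb{Y,\tau_xU_L^2}|\le C_0\sqrt{\log L}.
\end{gather*}

\begin{lemma}\label{LEM:Borell}
Let $L\ge2\pi$, and consider either of the following cases.
\begin{itemize}
\item[(a)] $\zeta=\psi_R$ and $\cH=\bP_RH^1$, where $0<R\le\infty$.
\item[(b)] $R=\infty$ and $\zeta=\psi-\sum_i\jb{\psi,(1-\Delta)f_i}f_i$, where the $f_i$ are at most three smooth $H^1$-orthonormal functions, and $\cH$ is their orthogonal complement in $H^1$.
\end{itemize}
There is a Borel function $\Upsilon=\Upsilon(\zeta)\ge0$ such that almost surely $\zeta=Y+h$ for some good $Y$ and some $h\in\cH$ with $\|h\|\le\Upsilon$. Moreover,
\begin{equation}\label{Fern}
\E\big[e^{\frac{1-\alpha}2\Upsilon^2}\big]\le\frac1\alpha,\qquad0<\alpha\le1 .
\end{equation}
\end{lemma}

\begin{proof}
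The Gaussian process $x\mapsto\jb{\psi_R,\tau_xU_L^2}$ has bounded variance, and its canonical metric is $\les|x-x'|$. By Dudley's inequality, the expected supremum of its absolute value is $O(\sqrt{\log L})$. Together with \eqref{mom}, this shows that $\psi_R$ is good with probability at least $0.9$. In case (b), $\|\zeta-\psi\|\le C$ with probability at least $0.9$, and by \eqref{binom} such a shift only enlarges $C_0$.

In both cases we can thus find a compact set $\mathcal K\subset H^{-1/2}$ of good fields with $\mathbb P(\zeta\in\mathcal K)\ge\frac12$. The Cameron--Martin space of $\zeta$ is $\cH$, and its closed unit ball $\mathcal O$ is compact in $H^{-1/2}$. Let $\Upsilon$ be the least $r\ge0$ with $\zeta\in\mathcal K+r\mathcal O$. The Gaussian isoperimetric inequality \cite{Borell} states that $\mathbb P(\zeta\notin\mathcal K+r\mathcal O)$ is at most the probability that a standard normal variable exceeds $r$. Hence $\mathbb P(\Upsilon>r)\le e^{-r^2/2}$, and \eqref{Fern} follows by integration.
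\end{proof}

We use $Y$ and $h$ only to prove pointwise bounds in terms of $\Upsilon$, so they need not be chosen measurably. As a first application, we recover the known bound behind Jaffe's construction.

\begin{lemma}\label{LEM:Jaffe}
For every $K\in\R$, we have $\sup_{N\in\N\cup\{\infty\}}\E_\mu[e^{-V_N}\ind_{\{M_N\le K\}}]<\infty$.
\end{lemma}

\begin{proof}
Use Lemma \ref{LEM:Borell}(a) with $L=2\pi$ and $R=N$. If $M_N\le K$, then $\|h\|_{L^2}^2\le K+C+C\|h\|_{L^2}^{1/2}\|h\|^{1/2}$. Thus $\|h\|_{L^2}\le C_K(1+\|h\|^{1/3})$. By \eqref{Sob} and \eqref{binom}, $|V_N|\le C_K(1+\Upsilon^{5/3})$. Now apply \eqref{Fern}.
\end{proof}

\subsection{Change of covariance and rescaling}

For $\ld\ge1$ and $N\in\N\cup\{\infty\}$, set
\begin{gather*}
L=2\pi\sqrt\ld,\qquad g=\frac{|\s|}\ld,\qquad R=\frac N{\sqrt\ld},\\
a=a_N(\ld)=\frac1{4\pi^2}\sum_{|n|\le N}\Big(\frac1{1+|n|^2}-\frac1{\ld+|n|^2}\Big),\qquad
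\Gamma_N(\ld)=\frac12\sum_{|n|\le N}\Big(\frac{\ld-1}{1+|n|^2}-\log\frac{\ld+|n|^2}{1+|n|^2}\Big).
\end{gather*}
These relations are in force for the rest of the paper. Note that
\begin{equation}\label{par}
gL\asymp L^{-1},\qquad g^2L^2\asymp g,\qquad\frac\nn{4g^2}=\frac{\ld^2}{16A_0}.
\end{equation}
For fields on $\T_L^2$ with cutoff $R$, define the translation invariant functionals
\[
\cV=\frac g3W_3-gaW_1,\qquad\cX=\frac g2W_2-\frac\nn{2g}.
\]

\begin{lemma}\label{LEM:scale}
Identify $\phi$ with $\psi=\phi(\cdot/\sqrt\ld)$. Then
\begin{equation}\label{XM}
\cX=\frac{|\s|}2\Big(M_N+4\pi^2a-\frac\ld{4A_0}\Big),
\end{equation}
and for every Borel function $F\ge0$ of $\bP_N\phi$,
\begin{equation}\label{tilt}
\E_\mu\big[Fe^{-V_N}\big]=e^{\Gamma_N(\ld)}\,\E_{\mu_L}\big[Fe^{\frac{\ld-1}2M_N+\cV}\big].
\end{equation}
Moreover, $0\le a_N\le a_\infty$ and $0\le\Gamma_\infty-\Gamma_N\les\ld^2N^{-2}$. As $\ld\to\infty$,
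\begin{equation}\label{Gam}
\begin{aligned}
4\pi^2a_\infty(\ld)&=\pi\log\ld+\kappa+O(e^{-\sqrt\ld}),\\
\Gamma_\infty(\ld)&=\frac\ld2(\pi\log\ld+\kappa-\pi)+\frac{\pi-\kappa-\kappa'}2+o(1).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Computing one mode at a time, we see that $e^{-\Gamma_N(\ld)-\frac{\ld-1}2M_N}d\mu$ is a probability measure under which the modes $|n|\le N$ have covariance $(\ld-\Delta)^{-1}$. Rescaling turns this covariance into $G_L$. The old Wick constant exceeds the new one by $a$. Hence $M_N=\ld^{-1}W_2-4\pi^2a$ and, since $\s<0$, also $-V_N=\cV$. This proves \eqref{XM} and \eqref{tilt}. The comparison of $\Gamma_N$ with $\Gamma_\infty$ follows from $0\le x-\log(1+x)\le x^2$ for $x\ge0$.

By Poisson summation, $\sum_ne^{-t|n|^2}=\pi/t+\vartheta(t)$, and $0\le\vartheta(t)\les e^{-1/t}$. Therefore
\[
4\pi^2a_\infty(\ld)=\int_0^\infty(e^{-t}-e^{-\ld t})\Big(\frac\pi t+\vartheta(t)\Big)dt=\pi\log\ld+\kappa-\int_0^\infty e^{-\ld t}\vartheta(t)\,dt .
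\]
This gives the first line of \eqref{Gam}. The second follows by integration, because $\Gamma_\infty'=2\pi^2a_\infty$ and $\Gamma_\infty(1)=0$.
\end{proof}

Let $Y$ be good, $k\in\bP_RH^1$, and $u=gk$. We have $a\les\log L$ and $|\int u|\le L\|u\|$. So \eqref{binom} gives, for large $\ld$ and uniformly in $N$,
\begin{align}
g^2\Big(\cV(Y+k)-\frac12\|k\|^2\Big)&=-\cS(u)+g\jb{Y,u^2}+O\big(g(1+\|u\|)\big),\label{expV}\\
2g\,\cX(Y+k)&=\|u\|_{L^2}^2-\nn+O\big(gL(1+\|u\|)\big).\label{expX}
\end{align}
In addition, $g|\jb{Y,u^2}|\les gL\|u\|^2$ by \eqref{Sob}.

\section{Microcanonical partition function}

In this section $N=\infty$. Fix a small $\delta\in(0,\delta_0)$, to be specified in the proof of Proposition \ref{PROP:near}, and take $\ld$ large. Define the tube
\[
\cT=\Big\{\psi=\tau_x(g^{-1}U_L+\eta):\ x\in\T_L^2,\ \jb{\eta,\nabla U_L}=0,\ g\|\eta\|_{H^{-1}}<\delta\Big\}.
\]
The orthogonality condition says that $\nabla\Phi_\psi(x)=0$. By Lemma \ref{LEM:mod}, the pair $(x,\eta)$ is determined by $\psi\in\cT$, and
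\begin{equation}\label{outside}
\psi\notin\cT\quad\Longrightarrow\quad\inf_y\|g\psi-\tau_yU_L\|_{H^{-1}}\ge c\delta .
\end{equation}
By the implicit function theorem, $\cT$ is open in $H^{-1}$ and $(x,\eta)$ depends continuously on $\psi$. Set
\[
\cZ_\ld=\mathfrak z\,\frac{L^2}{g^2}\exp\Big(-\frac\nn{4g^2}-a\nn\Big).
\]
Below, $f:\R\to\mathbb C$ is any integrable Borel function that vanishes outside $[-1/L,1/L]$. All error terms are uniform in $f$.

\subsection{Away from the soliton manifold}

\begin{proposition}\label{PROP:far}
As $\ld\to\infty$, we have $\int_{\cT^c}|f(\cX)|e^{\cV}d\mu_L=o(\cZ_\ld)\|f\|_{L^1}$.
\end{proposition}

\begin{proof}
Let $f_1,f_2$ be the $H^1$-normalized multiples of $\cos(2\pi y_1/L)$ and $\sin(2\pi y_1/L)$. Their squared $L^2$ norm is $b=(1+4\pi^2L^{-2})^{-1}\ge\frac12$. Write $\psi=\zeta+t_1f_1+t_2f_2$, where $t$ is a standard Gaussian vector in $\R^2$, independent of $\zeta$. Since $\jb{\zeta,f_i}=0$,
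\[
\cX(\psi)=\cX(\zeta)+\tfrac12gb|t|^2 .
\]
Decompose $\zeta=Y+h$ by Lemma \ref{LEM:Borell}(b). Put $k=h+t_1f_1+t_2f_2$ and $u=gk$, so that $\|k\|^2=\|h\|^2+|t|^2$.

Suppose that $\psi\notin\cT$ and $|\cX(\psi)|\le1$. By \eqref{outside} and $g\|Y\|_{H^{-1}}\les gL$, we have $\inf_y\|u-\tau_yU_L\|_{L^2}\ge c\delta/2$. In view of \eqref{expX}, Lemma \ref{LEM:gap} applies with some $\gamma=\gamma(\delta)$. By \eqref{expV},
\[
\cV(\psi)-\frac12\|k\|^2\le-\frac1{g^2}\Big(\frac\nn4+\frac\gamma2\Big)-\frac\gamma2\|k\|^2 .
\]
Therefore
\[
\cV(\psi)-\frac{|t|^2}2\le-\frac1{g^2}\Big(\frac\nn4+\frac\gamma2\Big)+\frac{1-\gamma}2\Upsilon^2 .
\]
In polar coordinates, $\frac1{2\pi}\int_{\R^2}|f(\cX(\zeta)+\frac12gb|t|^2)|\,dt\le(gb)^{-1}\|f\|_{L^1}$. Using \eqref{Fern}, we get
\[
\int_{\cT^c}|f(\cX)|e^{\cV}d\mu_L\le\frac2{g\gamma}\exp\Big(-\frac\nn{4g^2}-\frac\gamma{2g^2}\Big)\|f\|_{L^1}.
\]
Since $a\les\log\ld$, the claim follows.
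\end{proof}

\subsection{Near the soliton manifold}

In this subsection, $\zeta$ is the field of Lemma \ref{LEM:Borell}(b) for the functions $e_0,e_1,e_2$. Its covariance is $G_L^\perp$, and $\cH=H_L^\perp$. Put $e=G_LU_L/v_0$, so that $\jb{e,U_L}=1$ and $\|e\|\les1$. Define
\[
J(\eta)=\big|\det\jb{U_L+g\eta,\nabla^2U_L}\big|,\qquad
I(\eta)=\frac1g\jb{\eta,(1-\Delta)U_L}+\frac{\|U_L\|^2}{2g^2}.
\]
The next lemma is a form of the Kac--Rice formula.

\begin{lemma}\label{LEM:KR}
For every Borel function $F\ge0$ on $\T_L^2\times H^{-1}$,
\[
\int_\cT F(x,\eta)\,d\mu_L=\frac{g^{-2}}{(2\pi)^{3/2}\sqrt{v_0v_1v_2}}\int_{\T_L^2}\E\int_\R\ind_{\{g\|\eta\|_{H^{-1}}<\delta\}}F(x,\eta)J(\eta)\exp\Big(-I(\eta)-\frac{t^2}{2v_0}\Big)dt\,dx,
\]
where $\eta=\zeta+te$ on the right-hand side.
\end{lemma}

\begin{proof}
Both sides are integrals against finite measures on $\T_L^2\times\{g\|\eta\|_{H^{-1}}<\delta\}$. So we may assume that $F$ is bounded, continuous, and zero for $g\|\eta\|_{H^{-1}}\ge\delta$. Let $\eta_x=\tau_{-x}\psi-g^{-1}U_L$. Let $(\varrho_j)$ be a smooth approximate identity on $\R^2$, and set
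\[
F_j(\psi)=\int_{\T_L^2}F(x,\eta_x)\,\varrho_j(\nabla\Phi_\psi(x))\,|\det\nabla^2\Phi_\psi(x)|\,dx .
\]
By Lemma \ref{LEM:mod}(i), the integrand either vanishes identically or has compact support in a disc on which $\nabla\Phi_\psi$ is a diffeomorphism. Hence $|F_j|\le\sup|F|$ and $F_j(\psi)\to\ind_\cT(\psi)F(x,\eta)$. Thus $\int F_j\,d\mu_L$ converges to the left-hand side.

On the other hand, $\nabla\Phi_\psi(x)=-\jb{\eta_x,\nabla U_L}$ and $|\det\nabla^2\Phi_\psi(x)|=g^{-2}J(\eta_x)$. By stationarity and the Cameron--Martin theorem, $\eta_x$ has law $\exp(-I(\eta))\,d\mu_L(\eta)$ for each $x$. Under $\mu_L$ we have $\eta=\zeta+\sum_it_iG_Lu_i/v_i$. Here the $t_i=\jb{\eta,u_i}$ are independent centered Gaussians with variances $v_i$, and they are independent of $\zeta$. The function $FJ\exp(-I)$ is bounded and continuous. So the limit $j\to\infty$ sets $t_1=t_2=0$ and gives the right-hand side.
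\end{proof}

\begin{proposition}\label{PROP:near}
Fix a real function $\varphi\in C_c^\infty(\R^2)$. As $\ld\to\infty$, uniformly over Borel functions $\chi$ on $\T_L^2$ with $|\chi|\le1$,
\[
\int_\cT f(\cX)\chi(x)e^{i\jb{\eta,\varphi}}e^{\cV}d\mu_L
=\cZ_\ld\Big(\chi_{\rm av}\,e^{-\frac12\jb{\varphi,\Sigma\varphi}}\int_\R f+o(1)\|f\|_{L^1}\Big),
\]
where $\chi_{\rm av}$ is the average of $\chi$.
\end{proposition}

\begin{proof}
\textbf{Step 1: the mass as a coordinate.}
Let $\eta=\zeta+te$ satisfy $g\|\eta\|_{H^{-1}}<\delta$. By \eqref{binom}, \eqref{Poh}, and \eqref{EL},
\begin{align}
\cV(g^{-1}U_L+\eta)-I(\eta)&=-\frac\nn{4g^2}-a\nn+\jb{\wick{\eta^2},U_L}+\cV(\eta)+\mathcal E(\eta),\notag\\
s:=\cX(g^{-1}U_L+\eta)&=t+\frac g2W_2(\eta)+s_L .\label{st}
\end{align}
Here $\mathcal E(\eta)=O(e^{-cL})$ uniformly, and $s_L=O(e^{-cL})$ is a constant.

For fixed $\zeta$, the admissible values of $t$ form an interval. On this interval $\partial_ts=1+g\jb{\eta,e}\in[\frac12,\frac32]$, provided $\delta$ is small. For $|s|\le1/L$, let $E_s$ be the event that \eqref{st} has an admissible solution $t$. This solution is unique. With this $t$ and $\eta=\zeta+te$, put
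\[
\Xi_s=\ind_{E_s}\frac{J(\eta)}{1+g\jb{\eta,e}}\exp\Big(-\frac{t^2}{2v_0}+\jb{\wick{\eta^2},U_L}+\cV(\eta)+\mathcal E(\eta)+i\jb{\eta,\varphi}\Big).
\]
By Lemma \ref{LEM:KR}, the integral in the statement equals
\begin{equation}\label{red}
\frac{L^2g^{-2}\exp(-\frac\nn{4g^2}-a\nn)}{(2\pi)^{3/2}\sqrt{v_0v_1v_2}}\ \chi_{\rm av}\int_\R f(s)\,\E[\Xi_s]\,ds .
\end{equation}
Absolute convergence follows from Step 2. We compare $\Xi_s$ with
\[
\Xi=(\nn/4)^2\exp\big(\jb{\wick{\zeta^2},U_L}+i\jb{\zeta,\varphi}\big).
\]

\textbf{Step 2: uniform integrability.}
Write $\zeta=Y+h$ as in Lemma \ref{LEM:Borell}. On $E_s$, put $k=h+te$, so that $\eta=Y+k$. For large $\ld$ we have $g\|k\|_{H^{-1}}\le2\delta$. Then \eqref{Sob} gives
\[
g\|k\|_{L^2}^2\le2\delta\|k\|,\qquad g\|k\|_{L^3}^3\les\delta\|k\|^2 .
\]
From \eqref{st} and \eqref{binom}, $|t|\le CL^{-1}(1+\|k\|)+\delta\|k\|$. Since $\|k\|\le\|h\|+C|t|$, it follows that $|t|\les\delta(1+\|h\|)$ for small $\delta$ and large $\ld$. Consequently,
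\begin{equation}\label{Veta}
|\cV(\eta)|\les gL(\log L)(1+\|k\|^2)+g\|k\|_{L^3}^3\les\delta(1+\|h\|^2).
\end{equation}
Since $Y$ is good and $h\in H_L^\perp$, the bound \eqref{coer} gives
\[
\jb{\wick{\eta^2},U_L}\le C(1+\|k\|)+\int U_Lk^2\le C(1+\|h\|)+\Big(\frac{1-\omega}2+C\delta\Big)\|h\|^2 .
\]
The constants here do not depend on $\delta$, and $J(\eta)\les1$. We now fix $\delta$ so small that
\begin{equation}\label{dom}
|\Xi_s|+|\Xi|\les\exp\Big(\frac{1-\omega/2}2\Upsilon^2\Big).
\end{equation}
The bound for $\Xi$ is the previous estimate with $k=h$. By \eqref{Fern}, the right-hand side of \eqref{dom} is bounded in $L^q$ for some $q>1$, uniformly in $\ld$.

\textbf{Step 3: convergence.}
Fix $r>0$ and work on $\{\Upsilon\le r\}$, allowing constants to depend on $r$ and $\varphi$. For $|t|\le1$, we have $g\|\zeta+te\|_{H^{-1}}\les1/L$ and $g|W_2(\zeta+te)|\les1/L$. So for large $\ld$ all these $t$ are admissible. By the intermediate value theorem, $E_s$ occurs and $t=O(1/L)$.

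The first inequality in \eqref{Veta} now gives $\cV(\eta)=o(1)$. Also $J(\eta)=(\nn/4)^2+o(1)$, $g\jb{\eta,e}=o(1)$, $\jb{\eta-\zeta,\varphi}=o(1)$, and
\[
\jb{\wick{\eta^2}-\wick{\zeta^2},U_L}=2t\jb{U_L\zeta,e}+t^2\int U_Le^2=o(1).
\]
Thus $\Xi_s-\Xi\to0$ uniformly on $\{\Upsilon\le r\}$ and uniformly in $|s|\le1/L$. Together with Step 2, this gives $\sup_{|s|\le1/L}\E|\Xi_s-\Xi|\to0$.

\textbf{Step 4: the Gaussian integral.}
Diagonalize the form $2\int U_Lh^2$ on $H_L^\perp$. Its eigenvalues $b_j$ are the nonzero eigenvalues of $B_L^\perp$. If $\xi_j$ are the corresponding independent standard Gaussian coordinates of $\zeta$, then
\[
\jb{\wick{\zeta^2},U_L}=\frac12\sum_jb_j(\xi_j^2-1)-\frac12\tr(B_L-B_L^\perp).
\]
The last term appears because the Wick constant is that of $\mu_L$. Hence $\E[\Xi]=(\nn/4)^2D_L\exp(-\frac12\jb{\varphi,\Sigma_L\varphi})$. Insert this into \eqref{red} and apply Lemma \ref{LEM:lin}.
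\end{proof}

\subsection{Proof of Theorem \ref{THM:1}}\label{SUB:proof}

The variable $M$ has a density under $\mu$, because it is the sum of two independent variables, one of which is a shifted chi-square variable. By Lemma \ref{LEM:Jaffe}, the image of $\nu$ is finite on each half-line $(-\infty,K]$. So it has a density $p$.

Take $K_1$ large, and set $K_{j+1}=K_j+K_j^{-2}$ and $I_j=[K_j,K_{j+1})$. These intervals cover $[K_1,\infty)$. Fix $j$ and write $K=K_j$, $\ell=\ell(K)$, and $\ld=\ld(K)$. Then
\begin{equation}\label{logl}
\pi\log\ld+\kappa=\ell+\pi\log(1+\ell/K).
\end{equation}
By \eqref{XM} and \eqref{Gam}, $\cX-\frac{|\s|}2(M-K)$ is a constant of size $O(K^{-1}\log K)$. Since $L\asymp\sqrt K$, the condition $M\in I_j$ implies $|\cX|\le1/L$. It also implies $\frac{\ld-1}2(M-K)=o(1)$.

Combine \eqref{tilt} with Propositions \ref{PROP:far} and \ref{PROP:near}, taking $\chi=1$ and $\varphi=0$. Uniformly over Borel sets $E\subset I_j$, as $j\to\infty$,
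\begin{equation}\label{local}
\nu(M\in E)=(1+o(1))\,|E|\,\frac{|\s|}2\,\cZ_\ld\exp\Big(\Gamma_\infty(\ld)+\frac{\ld-1}2K\Big).
\end{equation}
We evaluate the right-hand side using \eqref{par}, \eqref{Gam}, and \eqref{logl}:
\begin{align*}
\Gamma_\infty(\ld)&=2A_0(K+\ell)\ell-2\pi A_0K+\frac{\pi-\kappa-\kappa'}2+o(1),\\
\frac{\ld-1}2K-\frac\nn{4g^2}&=2A_0(K+\ell)K-A_0(K+\ell)^2-\frac K2,\\
\frac{|\s|}2\,\mathfrak z\,\frac{L^2}{g^2}e^{-a\nn}&=(1+o(1))\frac{2\pi^2\mathfrak z}{|\s|}\,e^{-\frac{\nn\kappa}{4\pi^2}}(4A_0K)^\beta .
\end{align*}
Thus the right-hand side of \eqref{local} is $(1+o(1))|E|\,p_*(K_j)$. Since $(\log p_*)'(K)=O(K)$, we have $p_*=(1+o(1))p_*(K_j)$ on $I_j$. As $E$ is arbitrary, $p/p_*\to1$ after changing $p$ on a null set. This proves (i).

Part (ii) follows from (i) and the identity $\E_\mu[e^{-V-F(M)}]=\int_\R e^{-F(K)}p(K)\,dK$. \qed

\section{Subcritical case}

\begin{proof}[Proof of Theorem \ref{THM:2} \textup{(i)}]
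Write $e^{-AK^2}p_*(K)=C_*\exp(\Psi(K)+\Psi_1(K))$, where
\[
\Psi(K)=-\eps K^2+2A_0K(\ell(K)-\pi)-\frac K2,\qquad\Psi_1(K)=\beta\log K+A_0\ell(K)^2 .
\]
Then $\Psi'(K)=2(A_0\ell(K)-\frac14-\eps K)$ and $\Psi''(K)=-2\eps+2\pi A_0/K$. The definition of $K_\eps$ gives
\[
K_\eps=(1+o(1))\frac{\pi A_0}\eps\log\frac1\eps,\qquad\Psi'(K_\eps)=0,\qquad\Psi(K_\eps)=\eps K_\eps^2-2\pi A_0K_\eps .
\]
Uniformly for $K\ge K_\eps/2$, we have $\Psi''=-(2+o(1))\eps$ and $|\Psi_1'|\les\eps$. In this range, with $K=K_\eps+z/\sqrt{2\eps}$,
\[
(\Psi+\Psi_1)(K)-(\Psi+\Psi_1)(K_\eps)=-(1+o(1))\frac{z^2}2+O(\sqrt\eps\,|z|).
\]
By Theorem \ref{THM:1} and dominated convergence, this range contributes $(1+o(1))C_*\sqrt{\pi/\eps}\,e^{(\Psi+\Psi_1)(K_\eps)}$ to $Z_A$.

The function $\Psi'$ is concave, vanishes at $K_\eps$, and is positive at a fixed large $K_1$ once $\eps$ is small. So $\Psi$ increases on $[K_1,K_\eps]$. On $[K_1,K_\eps/2]$ we therefore have $\Psi\le\Psi(K_\eps)-c\eps K_\eps^2$, while $|\Psi_1|\les\log^2K_\eps$. This range is negligible. The range $K\le K_1$ contributes $O(1)$ by Lemma \ref{LEM:Jaffe}. This proves (i).

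The same computation shows that $\sqrt{2\eps}(M-K_\eps)$ converges in law under $\rho_A$ to a standard normal variable. In particular, $M\to\infty$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:2} \textup{(ii)}]
We keep the intervals $I_j$ of Subsection \ref{SUB:proof}. Suppose that $M(\phi)\in I_j$, and let $\ld=\ld(K_j)$. If $\psi=\phi(\cdot/\sqrt\ld)$ lies in $\cT$ and has coordinates $(x,\eta)$, set $X=x/\sqrt\ld$. In all other cases set $X=0$.

In the first case, with $r=(\ld/\ld(M))^{1/2}=1+O(K_j^{-3})$,
\[
\eta_\phi(y)=\frac\ld{|\s|}U_L(ry)-\frac{\ld(M)}{|\s|}U(y)+\eta(ry).
\]
Since $\|\eta\|_{H^{-1}}\le\delta/g\les K_j$, we get $\jb{\eta_\phi,\varphi}=\jb{\eta,\varphi}+O(K_j^{-2})$ for each fixed $\varphi\in C_c^\infty(\R^2)$.

Now repeat the derivation of \eqref{local} with general $\chi$ and $\varphi$. For $n\in\Z^2$, and uniformly over bounded Borel functions $w$, as $j\to\infty$,
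\[
\int_{\{M\in I_j\}}w(M)e^{in\cdot X+i\jb{\eta_\phi,\varphi}}d\nu
=\ind_{\{n=0\}}e^{-\frac12\jb{\varphi,\Sigma\varphi}}\int_{I_j}wp+o(1)\int_{I_j}|w|p .
\]
Take $w(K)=Z_A^{-1}\exp(-AK^2+iz\sqrt{2\eps}(K-K_\eps))$ with $z\in\R$, and sum over $j$. Because $M\to\infty$ in probability, the total error tends to zero. The joint characteristic function therefore converges to $e^{-z^2/2}\,\ind_{\{n=0\}}\,e^{-\frac12\jb{\varphi,\Sigma\varphi}}$, as required.
\end{proof}

\section{Critical case}

With a frequency cutoff, the gain $\frac\pi2\ld\log\ld$ competes with the cost of truncating the soliton. We show that this cost is of order $\ld^2d_{L,R}^2$, where
\[
d_{L,R}=\|U_L-\bP_RU_L\| .
\]

\subsection{Fourier decay of the ground state}

\begin{lemma}\label{LEM:Fourier}
The function $\widehat U$ is positive and radially nonincreasing. The limit \eqref{rstar} exists, and $0<r_*<\infty$. As $R\to\infty$, uniformly in $L\ge4\pi$,
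\begin{equation}\label{tail}
\log d_{L,R}=-(r_*+o(1))R .
\end{equation}
\end{lemma}

\begin{proof}
We use the Fourier rearrangement of Lenzmann and Sok \cite{LS}. Let $U^\sharp$ be the inverse Fourier transform of the symmetric decreasing rearrangement of $|\widehat U|$. It is real and radial, with $\|U^\sharp\|_{L^2}=\|U\|_{L^2}$ and $\|U^\sharp\|\le\|U\|$. Riesz's rearrangement inequality gives $\int(U^\sharp)^3\ge\int U^3$. By Lemma \ref{LEM:U}(ii), $U^\sharp$ is a translate of $U$, and so $U^\sharp=U$.

Thus $\widehat U(\xi)=m(|\xi|)$ with $m\ge0$ continuous and nonincreasing, and $m(0)=\nn$. The equation for $U$ reads
\[
(1+|\xi|^2)\widehat U=(2\pi)^{-2}\,\widehat U*\widehat U .
\]
If $m>0$ on $[0,r)$, then $m>0$ on $[0,2r)$. Hence $m>0$ everywhere.

Take $\xi=(j+k+2,0)$ with $j,k\in\N$, and restrict the convolution to the unit disc centered at $(j+1,0)$. This gives
\[
(j+k+3)^2\,m(j+k+2)\ge\frac1{4\pi}m(j+2)\,m(k+2).
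\]
So $b_j=-\log m(j+2)$ satisfies $b_{j+k}\le b_j+b_k+q(j+k)$, where $q(j)=2\log(j+3)+\log4\pi$. Whenever such an inequality holds with $q$ nondecreasing and $\sum q(j)/j^2<\infty$, the ratio $b_j/j$ has a limit in $[-\infty,\infty)$; see \cite{Ham}. By the monotonicity of $m$, the limit \eqref{rstar} exists and $r_*<\infty$.

Since $U$ is analytic at $0$, we have $\int\xi_1^{2j}\widehat U\,d\xi=4\pi^2|\partial_1^{2j}U(0)|\le C^{2j+1}(2j)!$. Hence $\int\cosh(c\xi_1)\widehat U\,d\xi<\infty$ for some $c>0$. By monotonicity again, $m$ decays exponentially, so $r_*>0$.

Finally, $d_{L,R}^2=L^{-2}\sum(1+|\xi|^2)m(|\xi|)^2$, where the sum runs over $\xi\in\frac{2\pi}L\Z^2$ with $|\xi|>R$. Counting lattice points in annuli gives
\[
m(R+2)^2\les d_{L,R}^2\les\sum_{j\ge0}(1+R+j)^3m(R+j)^2,
\]
and \eqref{tail} follows.
\end{proof}

\subsection{The cost of the frequency cutoff}

\begin{proposition}\label{PROP:cut}
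For all sufficiently large $\ld$ and all $N\in\N$,
\[
\log\E_{\mu_L}\big[e^{\cV}\ind_{\{|\cX|\le L\}}\big]\le-\frac\nn{4g^2}-c\ld^2d_{L,R}^2+C\ld\sqrt{\log\ld}.
\]
\end{proposition}

\begin{proof}
Write $\psi_R=Y+h$ as in Lemma \ref{LEM:Borell}(a), and set $u=gh$. We claim that $|\cX|\le L$ implies
\begin{equation}\label{claim}
g^2\Big(\cV-\frac{1-g}2\|h\|^2\Big)\le-\frac\nn4-c\,d_{L,R}^2+Cg\sqrt{\log L}.
\end{equation}
The proposition then follows from \eqref{Fern} with $\alpha=g$.

By \eqref{expV}, the left-hand side of \eqref{claim} is at most
\begin{equation}\label{lhs}
-\cS(u)+g\jb{Y,u^2}+Cg(1+\|u\|^2).
\end{equation}
By \eqref{expX},
\begin{equation}\label{mass}
\big|\|u\|_{L^2}^2-\nn\big|\les gL(1+\|u\|).
\end{equation}
Fix a small $\delta_1>0$. If $\inf_x\|u-\tau_xU_L\|_{L^2}\ge\delta_1$, then Lemma \ref{LEM:gap} bounds \eqref{lhs} by $-\frac\nn4-\frac\gamma2$. This implies \eqref{claim}, since $d_{L,R}\le\|U_L\|\les1$.

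Otherwise, Lemma \ref{LEM:mod} gives $u=\tau_x(U_L+w)$ with $\jb{w,\nabla U_L}=0$ and $\|w\|_{L^2}\les\delta_1$. Let $t=\jb{w,U_L}$. By \eqref{mass}, $|t|\les\delta_1\|w\|+gL$. Applying \eqref{coer} to $w-tG_LU_L/v_0\in H_L^\perp$, we get
\[
\frac12\|w\|^2-\int U_Lw^2\ge\frac\omega4\|w\|^2-Ct^2 .
\]
Also $\|w\|_{L^3}^3\les\delta_1\|w\|^2$ by \eqref{Sob}. Expand $\cS$ around $U_L$, using \eqref{EL} and $g^2L^2\asymp g$. For small $\delta_1$ and large $\ld$,
\[
\cS(u)\ge\frac\nn4+\frac\omega8\|w\|^2-Cg .
\]
Since $Y$ is good,
\[
g|\jb{Y,u^2}|\le Cg\sqrt{\log L}+CgL(\|w\|+\|w\|^2)\le Cg\sqrt{\log L}+\frac\omega{32}\|w\|^2 .
\]
Thus \eqref{lhs} is at most $-\frac\nn4-\frac\omega{16}\|w\|^2+Cg\sqrt{\log L}$. Finally, $\bP_Ru=u$ implies $\|w\|\ge\|w-\bP_Rw\|=d_{L,R}$. This proves \eqref{claim}.
\end{proof}

\subsection{Proof of the critical case}

\begin{proof}[Proof of Theorem \ref{THM:3}]
Let $\eps=A_N-A_0$ and $\mathcal F(t)=\pi t-\theta t^2/(16A_0^2)$. For $\ld=4A_0K$, \eqref{par} gives
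\begin{equation}\label{square}
\frac{\ld-1}2M_N-A_NM_N^2=\frac\nn{4g^2}-A_0(M_N-K)^2-\frac{M_N}2-\eps M_N^2 .
\end{equation}
We parametrize $\ld=tN^2/\log^2N$, so that $R=t^{-1/2}\log N$.

\textbf{Lower bound.}
Fix $0<t<r_*^2$. By \eqref{tail}, $d_{L,R}^2=N^{-2r_*/\sqrt t+o(1)}$, so $\ld d_{L,R}^2\to0$. Let $u=\bP_RU_L$. By \eqref{EL} and orthogonality,
\[
\big|\cS(u)-\tfrac\nn4\big|+\big|\|u\|_{L^2}^2-\nn\big|\les d_{L,R}^2+e^{-cL}=o(\ld^{-1}).
\]
Let $\E'$ be the expectation when $\psi_R$ is replaced by $\psi_R+u/g$. Then \eqref{binom} and \eqref{mom} give
\[
\E'[\cV]-\frac{\|u\|^2}{2g^2}=-\frac{\cS(u)}{g^2}-a\nn=-\frac\nn{4g^2}+o(\ld),\qquad\E'(M_N-K)^2\les\log^2\ld .
\]
We apply \eqref{tilt}, the Cameron--Martin theorem, Jensen's inequality, and \eqref{square}:
\begin{align*}
\log Z_{A_N,N}&\ge\Gamma_N(\ld)-\frac{\|u\|^2}{2g^2}+\E'\Big[\cV+\frac{\ld-1}2M_N-A_NM_N^2\Big]\\
&\ge\Gamma_N(\ld)-(1+o(1))\eps K^2-C\ld .
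\end{align*}
Since $\ld\le N^2$, Lemma \ref{LEM:scale} gives $\Gamma_N(\ld)=\frac\pi2\ld\log\ld+O(\ld)$. Therefore
\[
\log Z_{A_N,N}\ge\big(\mathcal F(t)+o(1)\big)\frac{N^2}{\log N}.
\]
Taking the supremum over $t\in(0,r_*^2)$ gives the lower bound in \eqref{window}.

\textbf{Upper bound.}
Fix a large integer $K_0$. By Lemma \ref{LEM:Jaffe}, the event $\{M_N<K_0\}$ contributes $O(1)$ to $Z_{A_N,N}$. For an integer $K\ge K_0$, take $\ld=4A_0K$. On $\{K\le M_N<K+1\}$, \eqref{XM} gives $|\cX|\le C\log\ld\le L$. By \eqref{tilt}, \eqref{Gam}, \eqref{square}, and Proposition \ref{PROP:cut}, this event contributes at most
\begin{equation}\label{term}
\exp\Big(\frac\pi2\ld\log\ld+C\ld\sqrt{\log\ld}-\frac{\eps\ld^2}{16A_0^2}-c\ld^2d_{L,R}^2\Big).
\end{equation}

Fix $T>r_*^2$. If $t\ge T$, then $R\le T^{-1/2}\log N$. Since $d_{L,R}$ is nonincreasing in $R$, \eqref{tail} gives $d_{L,R}^2\ge N^{-2+\alpha}$ for some $\alpha=\alpha(T)>0$ and all large $N$. In the same range, $|\eps|+\ld^{-1}\log\ld\les N^{-2}\log^3N$. Hence \eqref{term} is at most $e^{-\ld}$, and these terms have a bounded sum.

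There are $O(N^2)$ terms with $t\le T$. For them $\log\ld\le2\log N$, so each is at most
\[
\exp\Big(\big(\max_{[0,T]}\mathcal F+o(1)\big)\frac{N^2}{\log N}\Big).
\]
Letting $N\to\infty$ and then $T\downarrow r_*^2$ gives the upper bound in \eqref{window}.
\end{proof}

\end{document}
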